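\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Realizing generalized Alexander polynomials]{A characterization of the generalized Alexander polynomials of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which Laurent polynomials occur as the generalized Alexander polynomial $G_L(s,t)$ of a virtual link $L$, for any number of components. For virtual knots, they are precisely the multiples of $(1-s)(1-t)(1-st)$. For links, the evident conditions along the curves $s=1$, $t=1$, and $st=1$ are not sufficient. We find one further condition, which places $G_L$ in an ideal determined by the virtual linking numbers, and we prove that it completes the list. The proof uses walks on the integers to realize every matrix satisfying three linear conditions by a string link in which each strand passes over before it passes under. As a first application, we characterize the Alexander biquandle modules of virtual knots. As a second application, we characterize the full sequence of higher Alexander polynomials of a virtual knot.
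\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} One of the oldest questions about the Alexander polynomial is which values it takes. For knots in $S^3$, Seifert \cite{seifert} proved that the values are the symmetric Laurent polynomials with $\Delta(1)=\pm 1$. Levine \cite{levine} extended this to the sequence of higher Alexander polynomials, and Hosokawa \cite{hosokawa} treated the one-variable polynomial of a link. The problem becomes much harder when there are several variables. Torres \cite{torres} found necessary conditions in terms of linking numbers, but Hillman \cite{hillman} showed that they do not suffice.

Here we study the same question for the virtual links of Kauffman \cite{kauffman}. Their basic Alexander-type invariant is the \emph{generalized Alexander polynomial} $G_L(s,t)$, which has two variables even when $L$ is a knot. It was introduced for links in thickened surfaces by Jaeger, Kauffman, and Saleur \cite{JKS}. It was then developed for virtual links by Sawollek \cite{sawollek}, Silver--Williams \cite{SW01,SW03}, and Kauffman--Radford \cite{KR}. It vanishes on classical links, it bounds the virtual crossing number from below (Boden et al.\ \cite{BDGGHN}), and it obstructs sliceness (Boden--Chrisman \cite{BC}).

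Some restrictions on its values are well known. For every virtual link, $G_L$ is divisible by $(1-s)(1-t)$, and for a virtual knot it is also divisible by $1-st$ (see \cite{SW01,SW03,mellor}). The closest earlier result in the converse direction concerns a one-variable specialization. Mellor \cite{mellor} proved that, for a knot $K$, the restriction of $G_K/(1-st)$ to the curve $st=1$ is the writhe polynomial, up to normalization. The range of the writhe polynomial was determined by Satoh and Taniguchi \cite{ST}. Together, these results describe the possible values of $G_K$ modulo $(1-st)^2$. To our knowledge, the range of the polynomial itself has not been determined, either for knots or for links.

In this paper, we determine it for any number of components. For knots, the three known factors are the only restriction. For links there is an additional obstruction. For instance, $(1-s)(1-t)(2+s+t)$ has the right restrictions to the curves $s=1$, $t=1$, and $st=1$ for a two-component link, but it is not the polynomial of any virtual link.

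\subsection{Main idea} Consider a string link in which every strand makes all of its over-crossings before any of its under-crossings. Such diagrams are called \emph{ascending} by Audoux--Bellingeri--Meilhan--Wagner \cite{ABMW} and \emph{over-then-under} (OU) by Bar-Natan--Dancso--van der Veen \cite{BDV}. A classical knot with a one-strand diagram of this kind is trivial, but a virtual knot need not be (see Byberi--Chernov \cite{byberi_chernov}).

In an OU diagram, each crossing contributes one signed monomial $\pm s^pt^q$ to the Alexander matrix. The exponent $p$ depends only on the order of the crossings along the over-strand, and $q$ depends only on their order along the under-strand. Each order is a walk on $\Z$. Because a virtual diagram need not be planar, the walks can be chosen independently. Realizing a given matrix then amounts to finding Euler trails in some directed graphs. The degree conditions for these trails turn out to be the conditions which the matrix must satisfy at $s=1$ and $t=1$.

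This settles the case of knots. For links, it remains to find the determinants of all such matrices. We do so by putting the matrix into Smith normal form along $st=1$, compatibly with its null vectors, and then perturbing it to a companion matrix.

\subsection{Main result} Let $L=K_1\cup\cdots\cup K_\ell$ be an oriented virtual link. In a diagram of $L$, let $o_i$ be the sum of the signs of the crossings at which $K_i$ passes over, and let $u_i$ be the sum of the signs of those at which it passes under. Set $\lambda_i=o_i-u_i$. Self-crossings cancel in this difference, so $\lambda_i$ is a combination of virtual linking numbers and is an invariant of $L$. We call $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ the \emph{index vector}. Its entries sum to zero. The symbol $\doteq$ denotes equality up to a factor $\pm s^it^j$.

\begin{theorem*} Let $\ell\ge 1$ and let $\lambda\in\Z^\ell$ have sum zero. A polynomial $G\in\Z[s^{\pm1},t^{\pm1}]$ is the generalized Alexander polynomial of an $\ell$-component virtual link with index vector $\lambda$ if and only if:
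\begin{enumerate}
\item[(G1)] $G$ is divisible by $(1-s)(1-t)$,
\item[(G2)] $G(s,s^{-1})\doteq\prod_{i=1}^\ell(1-s^{\lambda_i})$, and
\item[(G3)] $G$ lies in the product of ideals $J_\lambda=\prod_{i=1}^\ell\big(1-st,\,1-s^{\lambda_i}\big)$.
\end{enumerate}
In particular, the generalized Alexander polynomials of virtual knots are exactly the multiples of $(1-s)(1-t)(1-st)$.
\end{theorem*}

Necessity is Proposition \ref{prop_necessary} and sufficiency is Theorem \ref{thm_main}. Throughout, we work with the two-variable polynomial. Its refinement with one variable for each component \cite{SW03} is not treated here.

\subsection{Application: Alexander modules} The polynomial $G_L$ is the order of a module, the Alexander biquandle of $L$. Since our construction realizes matrices, it also realizes modules. Theorem \ref{thm_modules} characterizes the modules which arise from virtual knots. From this we obtain a virtual counterpart of Levine's theorem. Corollary \ref{cor_higher} lists all possible sequences $\Delta_0,\Delta_1,\Delta_2,\ldots$ of higher Alexander polynomials of a virtual knot.

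\subsection{Organization} Section \ref{sec_gap} reviews the generalized Alexander polynomial and derives conditions (G1)--(G3). In Section \ref{sec_ou}, we determine the transfer matrices of OU string links. Their determinants are studied in Section \ref{sec_det}, which ends with the proof of the main theorem. Examples and the two applications are given in Section \ref{sec_applications}.

\section{The generalized Alexander polynomial} \label{sec_gap}

We recall the definition of $G_L$ in Section \ref{sec_review}. The necessary conditions are proved in Section \ref{sec_necessary}. In Section \ref{sec_independent}, we give an example showing that the third condition does not follow from the first two.

The following notation will be used throughout. Let $\Lambda=\Z[s^{\pm1},t^{\pm1}]$, let $R=\Z[s^{\pm1}]\subset\Lambda$, and let $z=1-st$. The substitution $t\mapsto s^{-1}$ is a ring homomorphism $\Lambda\to R$ which has kernel $(z)$ and is the identity on $R$. We denote it by a bar, both for polynomials and for matrices. The standard basis column vectors are $\e_1,\e_2,\ldots$, and $\one$ is the column vector all of whose entries are $1$. For $m\in\Z$, write $[m]=(1-s^m)/(1-s)\in R$. Its value at $s=1$ is $m$.

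\subsection{Review: the Alexander biquandle} \label{sec_review} A \emph{Gauss diagram} $D$ consists of oriented circles and finitely many signed arrows, which have distinct endpoints on the circles. An arrow represents a classical crossing. Its tail lies on the over-strand and its head lies on the under-strand. Every Gauss diagram represents a virtual link, and every virtual link is represented by one \cite{GPV,kauffman}.

The endpoints of the arrows divide the circles into \emph{edges}. At an arrow of sign $\varepsilon$, let $x,x'$ be the edges entering and leaving the head, and let $y,y'$ be the edges entering and leaving the tail. The Alexander biquandle relations \cite{KR} at this arrow are:
\begin{equation}\label{eqn_relations}
x'=t^{\varepsilon}x+\big(1-(st)^{\varepsilon}\big)y,\qquad\qquad y'=s^{\varepsilon}y.
\end{equation}
A circle having no arrow endpoints counts as one edge $e$, with the trivial relation $e=e$. Thus each edge $e$ is the left side of exactly one relation $e=\sum_f T_{ef}f$. This defines a square matrix $T=T_D$ over $\Lambda$.

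\begin{definition}[Alexander module, generalized Alexander polynomial] Let $D$ be a Gauss diagram of $L$. The \emph{Alexander module} $\mathcal{A}(L)$ is the $\Lambda$-module generated by the edges of $D$, subject to the relations (\ref{eqn_relations}). The \emph{generalized Alexander polynomial} is $G_L=\det(I-T_D)$.
\end{definition}

The isomorphism class of $\mathcal{A}(L)$ is an invariant of $L$, and $G_L$ is an invariant up to $\doteq$ \cite{KR,sawollek,SW01}. In a presentation matrix, rows will always correspond to relations and columns to generators. Since $G_L$ generates the zeroth elementary ideal of $\mathcal{A}(L)$, we have $G_L\doteq\det N$ for every square presentation matrix $N$ of $\mathcal{A}(L)$.

\subsection{Necessary conditions} \label{sec_necessary} Condition (G1) and the case of knots in the next proposition are known \cite{SW01,SW03,mellor}. We give the whole proof, as the properties of $T_D$ that it uses will be needed again.

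\begin{proposition}\label{prop_necessary} If $L$ has index vector $\lambda$, then $G_L$ satisfies \textup{(G1)}, \textup{(G2)}, and \textup{(G3)}.
\end{proposition}

\begin{proof} At $s=1$, the coefficients on the right side of each relation sum to $1$. Hence $T(1,t)\one=\one$. Now set $t=1$. An edge entering a head appears on the right side of one relation, with coefficient $1$. An edge entering a tail appears in two, with coefficients $1-s^\varepsilon$ and $s^\varepsilon$. Hence $\one^\top T(s,1)=\one^\top$. It follows that $G_L$ is divisible by each of the primes $1-s$ and $1-t$, which is (G1).

Modulo $z$, the relations become $x'=s^{-\varepsilon}x$ and $y'=s^\varepsilon y$. Thus $I-\overline{T}$ has one diagonal block for each component. In the $i$-th block, each edge is set equal to a power of $s$ times the preceding edge, and the product of these powers around the circle is $s^{\lambda_i}$. Eliminating all but one edge on each circle gives invertible matrices $P,Q$ over $R$ such that:
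\begin{equation}\label{eqn_mod_z}
Q(I-T)P=\diag\big(1-s^{\lambda_1},\ldots,1-s^{\lambda_\ell},1,\ldots,1\big)+zX
\end{equation}
for some matrix $X$ over $\Lambda$. Taking determinants modulo $z$ gives (G2). For $i\le\ell$, every entry in the $i$-th row of (\ref{eqn_mod_z}) lies in the ideal $(z,1-s^{\lambda_i})$. The determinant therefore lies in the product of these ideals, which is (G3).
\end{proof}

\subsection{Example calculation} \label{sec_independent} Let $G=(1-s)(1-t)(2+s+t)$. Then (G1) holds, and:
\[
G(s,s^{-1})=-s^{-2}(1-s)^2(1+s)^2\doteq(1-s^2)^2.
\]
Suppose that $G\doteq G_L$, where $L$ has index vector $\lambda$. By (G2), no $\lambda_i$ is zero. Comparing orders of vanishing at $s=1$ gives $\ell=2$, and then $\lambda=\pm(2,-2)$. Both $z$ and $1-s^{\pm2}$ vanish at $(s,t)=(-1,-1)$, so every element of $J_\lambda$ vanishes there to second order. But $\partial G/\partial s$ equals $4$ at this point. Hence $G$ is not the generalized Alexander polynomial of any virtual link, although it satisfies (G1) and (G2) for $\lambda=(2,-2)$.

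\section{Over-then-under string links} \label{sec_ou}

This section contains the diagrammatic part of the proof. In Section \ref{sec_transfer}, we compute the transfer matrix of an OU diagram. A lemma on walks is proved in Section \ref{sec_walks}. It is used in Section \ref{sec_admissible} to identify all transfer matrices.

\subsection{The transfer matrix} \label{sec_transfer} An \emph{OU diagram} on $\ell$ strands consists of $\ell$ oriented intervals and finitely many signed arrows, such that on each interval every tail comes before every head. Edges, the relations (\ref{eqn_relations}), and the integers $o_i,u_i$ are defined as for links.

Let $a_i$ and $a_i'$ be the first and last edges of the $i$-th strand. The second relation in (\ref{eqn_relations}) expresses every edge adjacent to a tail as a multiple of some $a_j$. The first relation then determines the remaining edges one at a time. Thus the module generated by the edges, subject to (\ref{eqn_relations}), is free on $a_1,\ldots,a_\ell$. The \emph{transfer matrix} $M$ is defined by $a_i'=\sum_jM_{ij}a_j$.

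Let $\pi$ be a permutation of the strands, and let $C$ be the matrix with $C\e_i=\e_{\pi(i)}$. Joining the end of strand $i$ to the beginning of strand $\pi(i)$, for each $i$, produces the Gauss diagram of a virtual link $L$. We call $L$ the \emph{$\pi$-closure}, or simply the \emph{closure} when $\pi$ is the identity. Closing adds the relations $a_{\pi(i)}=a_i'$. Therefore:
\begin{equation}\label{eqn_closure}
I-CM\text{ is a presentation matrix of }\mathcal{A}(L),\qquad G_L\doteq\det(I-CM).
\end{equation}

Now let $c$ be an arrow, with sign $\varepsilon(c)$. Let $\alpha(c)$ be the sum of the signs of the arrows whose tails precede the tail of $c$ on its strand. Let $\beta(c)$ be the sum of the signs of the arrows whose heads follow the head of $c$ on its strand. Define:
\[
p(c)=\min\{\alpha(c),\alpha(c)+\varepsilon(c)\},\qquad q(c)=\min\{\beta(c),\beta(c)+\varepsilon(c)\}.
\]

\begin{lemma}\label{lemma_transfer} The transfer matrix of an OU diagram is given by:
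\[
M_{ij}=\delta_{ij}\,s^{o_i}t^{u_i}+z\sum_{c}\varepsilon(c)\,s^{p(c)}t^{q(c)},
\]
where the sum is over the arrows having their tail on strand $j$ and their head on strand $i$.
\end{lemma}

\begin{proof} On strand $i$, the edge between the tails and the heads equals $s^{o_i}a_i$. Passing through all of the heads multiplies this by $t^{u_i}$, which gives the first term. Let $c$ be an arrow from strand $j$ to strand $i$, and abbreviate $\alpha=\alpha(c)$, $\beta=\beta(c)$, $\varepsilon=\varepsilon(c)$. The edge entering the tail of $c$ equals $s^{\alpha}a_j$. Hence $(1-(st)^{\varepsilon})s^{\alpha}a_j$ is added at the head of $c$, and the later heads multiply it by $t^{\beta}$. If $\varepsilon=1$, the resulting coefficient of $a_j$ is $zs^\alpha t^\beta$. If $\varepsilon=-1$, it is $-zs^{\alpha-1}t^{\beta-1}$, because $1-(st)^{-1}=-z(st)^{-1}$.
\end{proof}

\begin{example} The virtual trefoil is the closure of the one-strand diagram $O_1O_2U_1U_2$ with both arrows positive. Here $O_k$ and $U_k$ denote the tail and head of the $k$-th arrow. The two pairs $(p,q)$ are $(0,1)$ and $(1,0)$. Hence $M=s^2t^2+z(t+s)$, and:
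\[
1-M=z(1+st-s-t)=(1-s)(1-t)(1-st).
\]
\end{example}

\subsection{Walks on the integers} \label{sec_walks} To reverse Lemma \ref{lemma_transfer}, we must order a given set of arrows so that their exponents come out as prescribed.

\begin{lemma}\label{lemma_walk} Let $\mathcal{C}$ be a finite set, let $n\ge0$, and let $\varepsilon:\mathcal{C}\to\{\pm1\}$ and $p:\mathcal{C}\to\{-n,\ldots,n\}$ be functions, with $p$ surjective. Suppose that for some $m\in\Z$:
\[
(1-s)\sum_{c\in\mathcal{C}}\varepsilon(c)s^{p(c)}=1-s^m.
\]
Then $\mathcal{C}$ has an ordering $c_1,\ldots,c_r$ for which the partial sums $h_k=\varepsilon(c_1)+\cdots+\varepsilon(c_k)$ satisfy $h_r=m$ and $p(c_k)=\min\{h_{k-1},h_k\}$ for all $k$.
\end{lemma}

\begin{proof} Form a directed multigraph on the vertices $-n,\ldots,n+1$, with one arc for each $c\in\mathcal{C}$. The arc runs from $p(c)$ to $p(c)+1$ if $\varepsilon(c)=1$, and in the opposite direction if $\varepsilon(c)=-1$. The underlying graph is connected because $p$ is surjective. Moreover:
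\[
\sum_h\big(\operatorname{outdeg}(h)-\operatorname{indeg}(h)\big)s^h=\sum_{c\in\mathcal{C}}\varepsilon(c)\big(s^{p(c)}-s^{p(c)+1}\big)=1-s^m.
\]
By Euler's theorem, there is a directed trail from $0$ to $m$ that uses each arc exactly once. Order $\mathcal{C}$ along this trail. The $k$-th arc then runs from $h_{k-1}$ to $h_k$, and its smaller endpoint is $p(c_k)$.
\end{proof}

\subsection{Admissible matrices} \label{sec_admissible} The proof of Proposition \ref{prop_necessary} suggests the following definition.

\begin{definition}[Admissible matrix] An $\ell\times\ell$ matrix $M$ over $\Lambda$ is \emph{admissible of type} $\lambda\in\Z^\ell$ if:
\[
M(1,t)\one=\one,\qquad\one^\top M(s,1)=\one^\top,\qquad\overline{M}=\diag(s^{\lambda_1},\ldots,s^{\lambda_\ell}).
\]
\end{definition}

\begin{theorem}\label{thm_matrices} A matrix is admissible of type $\lambda$ if and only if it is the transfer matrix of an OU diagram with $o_i-u_i=\lambda_i$ for all $i$.
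\end{theorem}

\begin{proof} Let $M$ be the transfer matrix of such a diagram. At $s=1$, assigning $1$ to every edge satisfies (\ref{eqn_relations}), so $M(1,t)\one=\one$. At $t=1$, we have $x'+y'=x+y$ at each arrow. Summing over the arrows gives $\sum a_i'=\sum a_i$, so $\one^\top M(s,1)=\one^\top$. The third condition follows from Lemma \ref{lemma_transfer}.

Conversely, let $M$ be admissible of type $\lambda$, and write $M=\diag(s^{\lambda_1},\ldots,s^{\lambda_\ell})+zF$. The first two conditions say that, for all $i$ and $j$:
\begin{equation}\label{eqn_marginals}
(1-t)\sum_{k}F_{ik}(1,t)=0,\qquad\qquad(1-s)\sum_{k}F_{kj}(s,1)=1-s^{\lambda_j}.
\end{equation}
Write each $F_{ij}$ as a sum of terms $\varepsilon s^pt^q$ with $\varepsilon=\pm1$, allowing repetitions. Choose $n\ge 0$ so that $|p|,|q|\le n$ in every term. For each $i$ and each $k\in\{-n,\ldots,n\}$, insert the two cancelling terms $s^kt^k$ and $-s^kt^k$ into the sum for $F_{ii}$. The diagram will have one arrow of sign $\varepsilon$ from strand $j$ to strand $i$ for each term $\varepsilon s^pt^q$ of $F_{ij}$. It remains to order the tails and the heads on each strand.

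Consider the arrows whose tails are to lie on strand $j$, labeled by their exponents of $s$. By the second equation in (\ref{eqn_marginals}), Lemma \ref{lemma_walk} applies with $m=\lambda_j$. Place the tails in the order that it provides. Then $o_j=\lambda_j$ and $\alpha(c_k)=h_{k-1}$, so $p(c)$ is the prescribed exponent of $s$ for each of these arrows.

Next consider the arrows whose heads are to lie on strand $i$, labeled by their exponents of $t$. By the first equation in (\ref{eqn_marginals}), Lemma \ref{lemma_walk} applies with $m=0$, and gives an ordering $c_1,\ldots,c_r$. Place the heads after all of the tails on strand $i$, in the reverse order $c_r,\ldots,c_1$. Then $u_i=0$ and $\beta(c_k)=h_{k-1}$, so $q(c)$ is the prescribed exponent of $t$. By Lemma \ref{lemma_transfer}, the transfer matrix of this diagram is $M$.
\end{proof}

\section{Determinants of admissible matrices} \label{sec_det}

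By Theorem \ref{thm_matrices} and (\ref{eqn_closure}), it now suffices to write $G\doteq\det(I-M)$ with $M$ admissible. In Section \ref{sec_smith}, we find the Smith normal form of $I-\overline{M}$. It is made compatible with the two null vectors in Section \ref{sec_null}. Companion matrices are treated in Section \ref{sec_companion}, and the pieces are assembled in Section \ref{sec_proof}.

Until Section \ref{sec_proof}, we fix $\ell\ge2$ and $\lambda\in\Z^\ell$ with sum zero. Set:
\[
B=\diag(1-s^{\lambda_1},\ldots,1-s^{\lambda_\ell}),\qquad d=\gcd(\lambda_1,\ldots,\lambda_\ell)\ge0.
\]

\subsection{A Smith normal form} \label{sec_smith} The ring $R$ is not a principal ideal domain, so the existence of a Smith normal form requires an argument. Let $\Phi_n$ be the $n$-th cyclotomic polynomial, with the sign convention $\Phi_1=1-s$. Two elements of $R$ are \emph{comaximal} if they generate the unit ideal. We recall a standard fact.

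\begin{lemma}\label{lemma_comaximal} If neither of $m,n$ divides the other, then $\Phi_m$ and $\Phi_n$ are comaximal.
\end{lemma}

\begin{proof} Let $g=\gcd(m,n)$. The ideal $(\Phi_m,\Phi_n)$ contains $1-s^m$ and $1-s^n$, and hence $1-s^g$. Since $g<m$, it also contains $(1-s^m)/(1-s^g)$, which is congruent to $m/g$ modulo $1-s^g$. So it contains $m/g$. In the same way it contains $n/g$, and these two integers are coprime.
\end{proof}

\begin{lemma}\label{lemma_smith} There are $P,Q\in GL_\ell(R)$ such that $QBP=\diag(b_1,\ldots,b_\ell)$, where $b_k$ divides $b_{k+1}$, each $b_k$ is zero or a product of distinct cyclotomic polynomials, and $b_1=b_2=1-s^d$. Furthermore, $J_\lambda=\prod_{k}(z,b_k)$.
\end{lemma}

\begin{proof} Consider sets $S$ of positive integers which are either finite, nonempty, and closed under taking divisors, or else contain all positive integers. Put $\Phi_S=\prod_{n\in S}\Phi_n$ in the first case and $\Phi_S=0$ in the second. Then $1-s^m\doteq\Phi_{S(m)}$, where $S(m)$ is the set of positive divisors of $m\in\Z$.

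We claim that $\diag(\Phi_S,\Phi_{S'})$ is equivalent over $R$ to $\diag(\Phi_{S\cap S'},\Phi_{S\cup S'})$. If one set contains the other, this is a permutation of the entries. Otherwise both sets are finite. Let $f=\Phi_S/\Phi_{S\cap S'}$ and $f'=\Phi_{S'}/\Phi_{S\cap S'}$. If $m\in S\smallsetminus S'$ and $n\in S'\smallsetminus S$, then neither divides the other. By Lemma \ref{lemma_comaximal}, there are $x,y\in R$ with $xf+yf'=1$. The claim follows from:
\[
\begin{pmatrix}x&y\\-f'&f\end{pmatrix}\begin{pmatrix}f&0\\0&f'\end{pmatrix}\begin{pmatrix}1&-yf'\\1&xf\end{pmatrix}=\begin{pmatrix}1&0\\0&ff'\end{pmatrix}.
\]

Start with the sets $S(\lambda_1),\ldots,S(\lambda_\ell)$, and apply the claim to the pairs of positions $(i,j)$, $i<j$, in lexicographic order. The result is a chain $S_1\subset\cdots\subset S_\ell$. Put $b_k=\Phi_{S_k}$. The number of sets containing a given integer $n$ never changes during this process. Hence $n\in S_k$ if and only if $n$ divides at least $\ell-k+1$ of the $\lambda_i$. Since the $\lambda_i$ sum to zero, an integer dividing $\ell-1$ of them divides them all. Thus $S_1=S_2=S(d)$.

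Lastly, let $I_m$ be the ideal of $\Lambda$ generated by the $m\times m$ minors of $B$. The minors of $QBP$ generate the same ideal. On expanding the products, both $J_\lambda$ and $\prod_k(z,b_k)$ equal $\sum_{k}z^kI_{\ell-k}$.
\end{proof}

\subsection{The null vectors} \label{sec_null} An admissible matrix satisfies one condition involving $\one$ and another involving $\one^\top$. The next lemma turns these into conditions on the first column and the second row.

\begin{lemma}\label{lemma_null} The matrices $P,Q$ of Lemma \ref{lemma_smith} can be chosen so that:
\[
P(1)\e_1=\one,\qquad\qquad\e_2^\top Q(1)=\one^\top.
\]
\end{lemma}

\begin{proof} If $d=0$, then $B=0$ and any $P,Q\in GL_\ell(\Z)$ with these two properties will do. Assume that $d>0$. Put $f_k=b_k/b_1$, $n_k=f_k(1)$, and $E=\diag(f_1,\ldots,f_\ell)$. Then $f_1=f_2=1$, and each nonzero $f_k$ is a product of polynomials $\Phi_n$ with $n>1$. Define integer vectors:
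\[
v=P(1)^{-1}\one,\qquad\qquad w=\one^\top Q(1)^{-1}.
\]
Our goal is $v=\e_1$ and $w=\e_2^\top$. Dividing $QBP$ by $1-s^d$ and setting $s=1$ gives $E(1)=Q(1)\diag(\lambda_i/d)P(1)$. The integers $\lambda_i/d$ have greatest common divisor $1$ and sum $0$. So for every choice of $P,Q$:
\begin{equation}\label{eqn_primitive}
\gcd(n_1v_1,\ldots,n_\ell v_\ell)=1,\qquad\gcd(n_1w_1,\ldots,n_\ell w_\ell)=1,\qquad wE(1)v=0.
\end{equation}

Suppose that $X,Y\in GL_\ell(R)$ satisfy $YEX=E$. Then $(P,Q)$ may be replaced by $(PX^{-1},Y^{-1}Q)$, and this replaces $(v,w)$ by $(X(1)v,wY(1))$. We will use the following moves, in which $i\in\{1,2\}$, $k\ge3$, and $m\in\Z$.
\begin{enumerate}
\item[(a)] $X=A\oplus I$ and $Y=A^{-1}\oplus I$, where $A\in GL_2(\Z)$.
\item[(b)] $X=I+m\,\e_k\e_i^\top$ and $Y=I-mf_k\,\e_k\e_i^\top$. This adds $mv_i$ to $v_k$ and subtracts $mn_kw_k$ from $w_i$.
\item[(c)] $X=I+mf_k\,\e_i\e_k^\top$ and $Y=I-m\,\e_i\e_k^\top$. This adds $mn_kv_k$ to $v_i$ and subtracts $mw_i$ from $w_k$.
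\end{enumerate}

First we normalize $v$. Use (a) to make $v_2=0$, and then use (c) with $i=2$ to make $v_2=\gcd(n_3v_3,\ldots,n_\ell v_\ell)$. By (\ref{eqn_primitive}), $v_1$ and $v_2$ are now coprime. Use (a) to make $(v_1,v_2)=(1,0)$, and use (b) with $i=1$ to clear the other entries. Now $v=\e_1$, and (\ref{eqn_primitive}) gives:
\begin{equation}\label{eqn_w}
w_1=0,\qquad\qquad\gcd(w_2,n_3w_3,\ldots,n_\ell w_\ell)=1.
\end{equation}

Next we normalize $w$ without changing $v$. One more move is needed. Let $k\ge3$ with $n_kw_k\ne0$, and put $g=\gcd(w_2,n_kw_k)$. By Dirichlet's theorem, there are arbitrarily large primes $m$ for which some integer $m'$ satisfies:
\[
m\,\frac{w_2}{g}+m'\,\frac{n_kw_k}{g}=1.
\]
Choose $m$ larger than every $n$ such that $\Phi_n$ divides $f_k$. The integer $m'$ is prime to $m$, so it is nonzero, and $[m']$ is a unit times the product of the $\Phi_n$ with $n>1$ and $n\mid m'$. By Lemma \ref{lemma_comaximal}, $[m]=\Phi_m$ is comaximal with $[m']f_k$. Write $x[m]+y[m']f_k=1$. Let $X$ and $Y$ be the identity outside of the coordinates $2$ and $k$, and in these coordinates set:
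\[
Y=\begin{pmatrix}[m]&-y\\ [m']f_k&x\end{pmatrix},\qquad X=\begin{pmatrix}x&yf_k\\-[m']&[m]\end{pmatrix}.
\]
Both have determinant $1$, and $Y\diag(1,f_k)X=\diag(1,f_k)$. This move fixes $v=\e_1$, changes only the entries $w_2$ and $w_k$ of $w$, and replaces $w_2$ by $mw_2+m'n_kw_k=g$.

Apply this move for $k=3,\ldots,\ell$ in turn, skipping those $k$ for which $n_kw_k=0$. By (\ref{eqn_w}), we then have $w_2=\pm1$. Move (a) with $A=\diag(1,\pm1)$ makes $w_2=1$. Finally, (c) with $i=2$ clears $w_3,\ldots,w_\ell$. These last moves also fix $v=\e_1$.
\end{proof}

\subsection{Companion matrices} \label{sec_companion} Since $\Lambda=R\oplus z\Lambda$, every $H\in\Lambda$ can be written uniquely as:
\[
H=H_0+H_1z+\cdots+H_{\ell-1}z^{\ell-1}+H'z^\ell,\qquad H_k\in R,\quad H'\in\Lambda.
\]
The coefficients $H_k$ of a product are computed as for power series in $z$.

\begin{lemma}\label{lemma_companion} Let $r_1,\ldots,r_\ell\in R$, where $r_k$ divides $r_{k+1}$. Put $\rho_k=r_1\cdots r_k$ and $\rho_0=1$.
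\begin{enumerate}
\item $H\in\prod_k(z,r_k)$ if and only if $\rho_{\ell-k}$ divides $H_k$ for $0\le k<\ell$.
\item If $H\in\prod_k(z,r_k)$ and $\overline{H}=\rho_\ell$, then there is a matrix $N_0$ over $\Lambda$ with $\det N_0=H$ and $\overline{N_0}=\diag(r_1,\ldots,r_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof} Every product of $\ell-k$ of the $r_i$, with distinct indices, is a multiple of $\rho_{\ell-k}$. So the ideal $\prod_k(z,r_k)$ is generated by the elements $z^k\rho_{\ell-k}$, $0\le k\le\ell$. This proves the ``if'' part of (1). Because $\rho_{\ell-k}$ divides $\rho_{\ell-j}$ for $j\le k$, the elements satisfying the divisibility conditions form an ideal. It contains each $z^k\rho_{\ell-k}$, which proves the converse.

For (2), use (1) to write $H=\rho_\ell+\sum_{k=1}^{\ell}z^k\rho_{\ell-k}x_k$ with $x_k\in\Lambda$. Define:
\[
N_0=\begin{pmatrix}
r_1&&&&zx_\ell\\
-z&r_2&&&zx_{\ell-1}\\
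&\ddots&\ddots&&\vdots\\
&&-z&r_{\ell-1}&zx_2\\
&&&-z&r_\ell+zx_1
\end{pmatrix}.
\]
The cofactor of the entry in position $(i,\ell)$ is $\rho_{i-1}z^{\ell-i}$. Expanding along the last column gives $\det N_0=H$.
\end{proof}

We will apply this to $H=G/\big((1-s)(1-t)\big)$. With $b_1,\ldots,b_\ell$ as in Lemma \ref{lemma_smith}, set from now on:
\begin{equation}\label{eqn_r}
r_1=r_2=[d],\qquad\qquad r_k=b_k\quad(k\ge3).
\end{equation}

\begin{lemma}\label{lemma_division} If $H\in\Lambda$ and $G=(1-s)(1-t)H$ lies in $J_\lambda$, then $H\in\prod_k(z,r_k)$.
\end{lemma}

\begin{proof} Put $\sigma=1-s$. Since $s(1-t)=z-\sigma$, we have $sG=\sigma(z-\sigma)H$. With $H_{-1}=0$, this gives:
\begin{equation}\label{eqn_recursion}
\sigma^2H_k=\sigma H_{k-1}-sG_k\qquad(0\le k<\ell).
\end{equation}
By Lemmas \ref{lemma_smith} and \ref{lemma_companion}(1), $G_k$ is divisible by $b_1\cdots b_{\ell-k}$. This product is $\sigma^2\rho_{\ell-k}$ for $k\le\ell-2$, and it is $\sigma\rho_1$ for $k=\ell-1$. We show by induction on $k$ that $\rho_{\ell-k}$ divides $H_k$. The lemma then follows from Lemma \ref{lemma_companion}(1).

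Suppose that $k\le\ell-2$. If $k\ge1$, then $H_{k-1}$ is divisible by $\rho_{\ell-k+1}=\rho_{\ell-k}b_{\ell-k+1}$, and $\sigma$ divides $b_{\ell-k+1}$. If $k=0$, then $H_{k-1}=0$. In both cases the right side of (\ref{eqn_recursion}) is divisible by $\sigma^2\rho_{\ell-k}$, as required.

For $k=\ell-1$, divide (\ref{eqn_recursion}) by $\sigma$ to see that $\rho_1=[d]$ divides $\sigma H_{\ell-1}$. If $d=0$, this means that $H_{\ell-1}=0$. If $d>0$, then the prime $\sigma$ does not divide $[d]$, and so $[d]$ divides $H_{\ell-1}$.
\end{proof}

\subsection{Proof of the main theorem} \label{sec_proof} Together with Proposition \ref{prop_necessary}, the following result gives the theorem stated in the introduction.

\begin{theorem}[Main Theorem]\label{thm_main} Let $\ell\ge1$, let $\lambda\in\Z^\ell$ have sum zero, and let $G\in\Lambda$ satisfy \textup{(G1)}, \textup{(G2)}, and \textup{(G3)}. Then there is an OU diagram on $\ell$ strands whose closure $L$ has index vector $\lambda$ and satisfies $G_L\doteq G$.
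\end{theorem}

\begin{proof} By Theorem \ref{thm_matrices} and (\ref{eqn_closure}), it is enough to find a matrix $N$ such that $I-N$ is admissible of type $\lambda$ and $\det N\doteq G$. If $\ell=1$, then $\lambda=0$ and $G$ vanishes at $s=1$, at $t=1$, and at $st=1$. So we may take $N=(G)$.

Assume that $\ell\ge2$. Choose $P,Q$ as in Lemma \ref{lemma_null}, and let $r_k$ be as in (\ref{eqn_r}). By (G1), we can write $G=(1-s)(1-t)H$. By (G3) and Lemma \ref{lemma_division}, $H\in\prod_k(z,r_k)$. By (G2):
\[
(1-s)^2\,\overline{H}\doteq\overline{G}\doteq\det B\doteq b_1\cdots b_\ell=(1-s)^2\rho_\ell.
\]
After multiplying $G$ by a unit, we may therefore assume that $\overline{H}=\rho_\ell$. Let $N_0$ be the matrix given by Lemma \ref{lemma_companion}(2). Let $N_1$ be obtained from $N_0$ by multiplying its first column by $1-s$ and its second row by $s(t-1)$. Both factors are congruent to $1-s$ modulo $z$. Hence:
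\[
\overline{N_1}=\diag(b_1,\ldots,b_\ell),\qquad N_1(1,t)\e_1=0,\qquad\e_2^\top N_1(s,1)=0,\qquad\det N_1=-sG.
\]
Now define:
\[
N=Q(t^{-1})^{-1}\,N_1\,P(s)^{-1},
\]
where $Q(t^{-1})\in GL_\ell(\Lambda)$ is obtained from $Q$ by substituting $t^{-1}$ for $s$. Then $\det N\doteq G$. Since $Q(t^{-1})$ is congruent to $Q(s)$ modulo $z$, we have $\overline{N}=B$. By Lemma \ref{lemma_null}:
\[
N(1,t)\one=Q(t^{-1})^{-1}N_1(1,t)\e_1=0,\qquad\one^\top N(s,1)=\e_2^\top N_1(s,1)P(s)^{-1}=0.
\]
Thus $I-N$ is admissible of type $\lambda$.
\end{proof}

\section{Examples \& Applications} \label{sec_applications}

We first carry out the construction for a particular knot polynomial in Section \ref{sec_ex_knot}, and write out the answer for some families of links in Section \ref{sec_ex_links}. Alexander modules and higher Alexander polynomials are characterized in Sections \ref{sec_modules} and \ref{sec_higher}.

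\subsection{A knot with a prescribed polynomial} \label{sec_ex_knot} Let $G=(1-s)(1-t)(1-st)(2+s)$. Then $1-G=1+zF$, where:
\[
F=-2+s+s^2+2t-st-s^2t.
\]
There are eight signed monomials. The two graphs used to order them are already connected, so no cancelling terms need to be added. Number the arrows as follows.
\[
\begin{array}{|c|cccccccc|}\hline
c&1&2&3&4&5&6&7&8\\\hline
\varepsilon&+&+&+&-&-&-&+&-\\
p&0&1&2&2&1&0&0&0\\
q&1&0&0&1&1&0&1&0\\\hline
\end{array}
\]
The order $1,2,\ldots,8$ is an Euler trail for the labels $p$, and the order $2,1,5,7,4,6,3,8$ is an Euler trail for the labels $q$. Hence $G$ is the polynomial of the knot with the above signs and the Gauss code:
\[
O_1O_2O_3O_4O_5O_6O_7O_8\;U_8U_3U_6U_4U_7U_5U_1U_2.
\]

In any knot obtained from a one-strand OU diagram, all of the over-crossings lie on a single Wirtinger arc. The Wirtinger relations then identify every generator with the generator of that arc. So every multiple of $(1-s)(1-t)(1-st)$ is the polynomial of a virtual knot whose group is infinite cyclic.

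\subsection{Some families of links} \label{sec_ex_links} For $\ell\ge2$, the proof of Theorem \ref{thm_main} shows that the polynomials with index vector $\lambda$ are, up to units, those of the form:
\[
(1-s)(1-t)\Big(\rho_\ell+\sum_{k=1}^{\ell}z^k\rho_{\ell-k}x_k\Big),\qquad x_1,\ldots,x_\ell\in\Lambda.
\]
Here are three cases, in which $f$ and $g$ denote arbitrary elements of $\Lambda$.
\[
\begin{array}{|c|l|}\hline
\lambda&G_L\\\hline
(0,\ldots,0)&(1-s)(1-t)(1-st)^\ell f\\
(d,-d)&(1-s)(1-t)\big([d]^2+(1-st)[d]f+(1-st)^2g\big)\\
(1,2,-3)&(1-s)(1-t)\big((1-s^2)(1+s+s^2)+(1-st)f\big)\\\hline
\end{array}
\]

It is also a finite computation to decide whether a given $G$ is the polynomial of some virtual link. Suppose that (G1) holds. If $\overline{G}=0$, then $G$ is realized by a knot. If $\overline{G}\ne0$, then (G2) forces each $\lambda_i$ to be nonzero and $\sum|\lambda_i|$ to be the span of $\overline{G}$. This leaves finitely many index vectors. For each one, (G3) can be tested with Lemmas \ref{lemma_smith} and \ref{lemma_companion}(1).

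\subsection{Alexander modules of virtual knots} \label{sec_modules} A vector over a ring is \emph{unimodular} if its entries generate the unit ideal. We will use the theorem that every finitely generated projective module over $\Z[s^{\pm1}]$ is free (see Swan \cite{swan}). In particular, every unimodular vector over this ring is a column of an invertible matrix.

\begin{theorem}\label{thm_modules} A $\Lambda$-module $\mathcal{A}$ is the Alexander module of a virtual knot if and only if $\mathcal{A}/z\mathcal{A}\cong\Lambda/(z)$ and $\mathcal{A}$ has a square presentation matrix $N$ such that:
\begin{enumerate}
\item $N(1,t)v=0$ for some unimodular column vector $v$ over $\Z[t^{\pm1}]$, and
\item $wN(s,1)=0$ for some unimodular row vector $w$ over $\Z[s^{\pm1}]$.
\end{enumerate}
\end{theorem}

\begin{proof} For a virtual knot, the proof of Proposition \ref{prop_necessary} gives all of these properties with $N=I-T_D$, $v=\one$, and $w=\one^\top$.

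Conversely, let $N$ be an $n\times n$ matrix as in the statement. Multiplying $N$ on either side by an element of $GL_n(\Lambda)$ preserves both the module and the hypotheses. The matrix $\overline{N}$ presents a free $R$-module of rank one. Hence its image and kernel are direct summands, and they are free. So we may assume that $\overline{N}=\diag(0,1,\ldots,1)$. Then $N(1,1)$ is this same diagonal matrix. After changing the signs of $v$ and $w$ if necessary, it follows that $v(1)=\e_1$ and $w(1)=\e_1^\top$.

Choose $P_0\in GL_n(\Z[t^{\pm1}])$ with $P_0\e_1=v$, and put $P(t)=P_0(t)P_0(1)^{-1}$. Then $P(1)=I$ and $P(t)\e_1=v$. In the same way, choose $Q\in GL_n(R)$ with $Q(1)=I$ and $\e_1^\top Q(s)=w$. The matrix $N'=Q(st)\,N\,P(st)$ presents $\mathcal{A}$ and satisfies:
\[
\overline{N'}=\diag(0,1,\ldots,1),\qquad N'(1,t)\e_1=0,\qquad\e_1^\top N'(s,1)=0.
\]

Let $\pi$ be an $n$-cycle, with permutation matrix $C$. The cokernel of $I-C$ over $\Z$ is infinite cyclic. So there are $U,V\in GL_n(\Z)$ with $I-C=U\diag(0,1,\ldots,1)V$. Comparing the kernels of the two sides gives $V\one=\pm\e_1$ and $\one^\top U=\pm\e_1^\top$. It follows that $M=C^{-1}(I-UN'V)$ is admissible of type $(0,\ldots,0)$. By Theorem \ref{thm_matrices}, $M$ is the transfer matrix of an OU diagram. Its $\pi$-closure is a knot, and by (\ref{eqn_closure}) the Alexander module of this knot is presented by $I-CM=UN'V$.
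\end{proof}

\subsection{Higher Alexander polynomials} \label{sec_higher} For $k\ge0$, let $\Delta_k(K)$ be the greatest common divisor of the $k$-th elementary ideal of $\mathcal{A}(K)$, as in \cite{SW01,SW03}. Thus $\Delta_0(K)\doteq G_K$.

\begin{corollary}\label{cor_higher} Let $\Delta_0,\Delta_1,\ldots\in\Lambda$. There is a virtual knot $K$ with $\Delta_k(K)\doteq\Delta_k$ for all $k$ if and only if there are $\mu_0,\mu_1,\ldots\in\Lambda$, all but finitely many of them equal to $1$, such that:
\begin{enumerate}
\item $\Delta_k\doteq\mu_k\mu_{k+1}\mu_{k+2}\cdots$ and $\mu_{k+1}$ divides $\mu_k$, for all $k$,
\item $\mu_0$ is divisible by $(1-s)(1-t)(1-st)$, and
\item $\mu_1(s,s^{-1})\doteq1$.
\end{enumerate}
\end{corollary}

\begin{proof} Let $K$ be a virtual knot and write $\Delta_k=\Delta_k(K)$, normalized to be $1$ for large $k$. Since $\mathcal{A}(K)/z\mathcal{A}(K)\cong R$, the first elementary ideal of $\mathcal{A}(K)$ maps onto $R$. Hence $\overline{\Delta_1}$ is a unit. In particular, $\Delta_k\ne0$ for $k\ge1$, and we can set $\mu_k=\Delta_k/\Delta_{k+1}$. The localization of $\Lambda$ at a prime element is a discrete valuation ring, over which the $\mu_k$ are the invariant factors of $\mathcal{A}(K)$. This gives (1). Condition (3) holds because $\mu_1$ divides $\Delta_1$. As $\Delta_1(1,1)=\pm1$, none of the primes $1-s$, $1-t$, $1-st$ divides $\Delta_1$. Each of them divides $\Delta_0=\mu_0\Delta_1$, which gives (2).

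Conversely, choose $n$ so that $\mu_k=1$ for $k>n$, and let $N=\diag(\mu_0,\ldots,\mu_n)$. The first diagonal entry of $\overline{N}$ is zero and the others are units. So Theorem \ref{thm_modules} applies with $v=\e_1$ and $w=\e_1^\top$, and $N$ presents the Alexander module of a virtual knot. By (1), its $k$-th elementary ideal is generated by $\mu_k\mu_{k+1}\cdots\doteq\Delta_k$.
\end{proof}

\end{document}
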